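# The birth of the Brownian sphere in exponential random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the question of whether Euclidean quantum gravity can arise from unconstrained random graphs, we construct an exponential random graph model with a provable continuum limit. The ensemble contains all graphs on $N$ vertices, and the Hamiltonian combines five counts, each a sum of local terms of fixed range. With probability tending to one, the degrees are bounded, while the mean degree, degree variance and hexagon fraction are as close as desired to 6, 0 and 1. Almost all vertices lie in one component, a triangulated sphere with short paths attached. This component has a power-law diameter and converges after rescaling to the Brownian sphere, the random metric space of two-dimensional pure gravity. The couplings are of order $\log N$, and we show that this order cannot be lowered. At larger couplings, the whole graph is connected.

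## 1. Introduction

Can a space assemble itself from points that only interact with their near neighbors? In the discrete approach to Euclidean quantum gravity [1], this question is bypassed by summing over complexes that are required to be manifolds of a given topology. In two dimensions, the outcome is known rigorously: random quadrangulations of the sphere converge to the *Brownian sphere*, also called the Brownian map [2, 3]. One would like to reach the same limit from a sum over all graphs, with neither a manifold structure nor connectivity imposed.

Akara-pipattana, Chotibut and Evnin [4] proposed exponential random graphs as a setting for this problem; related models appear in [5, 6]. Their simulations produce nearly 6-regular graphs that neither collapse nor fracture. In a large sample, about 11% of the vertices are centers of hexagons, and a fit suggests a diameter growing as $N^{0.18}$. The data could not distinguish this power law from a logarithm, and the construction of a continuum limit was left open.

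The rigorous results known to us do not reach this goal. Regular graphs conditioned to have many triangles gather them into small cliques [7]. Sparse exponential models have been shown to produce mostly disjoint triangles [8], or a Poisson number of them at finite mean degree [9]. Even the hard requirement that every neighborhood look like a lattice leaves a random unlabelled graph without a giant component [10]. The closest positive result is due to Kelly, Trugenberger and Biancalana [11]. They prove that minimizers of a curvature action, among cubic graphs of girth at least four, converge to a circle.

We shall construct a model in which the hexagon fraction is arbitrarily close to 100%, the diameter of the giant component is a power of $N$, and the continuum limit is the Brownian sphere. We know of no earlier local ensemble of unconstrained graphs with such a limit. The price is a more elaborate Hamiltonian than those of [4]. Its range is a constant larger than two, and it is specified by a finite table of favored neighborhoods. The table does not depend on $N$, so no term can test the genus or the connectivity of a large graph.

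Several ingredients are borrowed. The table encodes the Cori–Vauquelin–Schaeffer bijection [12], and our counting uses its extension by Bouttier, Fusy and Guitter [13]. Checking topology through counters and Euler's formula comes from local certification of planarity [14, 15]. Forcing squares by a diagonal signal, and passing information along rows and columns, are standard devices for tilings [16]. The main new step is to show that these rules survive as soft penalties of order $\log N$, in competition with the entropy of all graphs.

We define the model and state the result in section 2. Graphs with defects are counted in section 3, and the partition function is analyzed in section 4. The continuum limit is derived in section 5. We comment on the size of the couplings in section 6 and conclude in section 7.

## 2. Definition of the model

An exponential random graph model gives each simple graph $G$ on the vertices $1,\dots,N$ the probability $e^{-H(G)}/Z$, where $H$ is a linear combination of a fixed list of statistics. We write $k_i$ for the degrees, $\bar k$ for their mean and $\mathrm v_k$ for their variance. As in [4], the hexagon fraction $\eta_{hex}$ is the fraction of vertices of degree 6 whose neighbors induce a 6-cycle.

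A first attempt would be to reward neighborhoods that look like a surface, and to control the topology through the Euler characteristic. But a term that penalizes a handle rewards an extra spherical component by the same amount. We shall instead arrange that, in a component obeying the local rules, the Euler characteristic equals the number of certain special marks. It then cannot be negative, and the marks can be penalized safely.

We first build a family of *reference graphs*, whose neighborhoods will be the favored ones. The construction depends on two fixed integers: a number of digits $J\ge1$, and a multiple of four $m\ge 40$.

**Marked quadrangulations.** Let $Q$ be a rooted quadrangulation of the sphere with $n$ faces, with multiple edges allowed. Its $4n$ oriented edges are called *darts*. We write $\bar d$ for the reversal of $d$, $sd$ for the next dart around the origin of $d$, and $fd=s\bar d$. The cycles of $s$ and $f$ are the vertices and the faces.

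Let $h(d)$ be the distance from the root vertex to the origin of $d$. Since $Q$ is bipartite, $h(fd)=h(d)\pm1$, and we call $d$ *up* or *down* accordingly. Each face has two down darts. Joining their origins inside every face gives a tree that spans all vertices except the root vertex [12].

We mark the root dart as the *source*, and any one of the $2n$ down darts as the *sink*. We orient the tree toward the origin of the sink. In each face, the down dart at which the tree edge starts is marked as a *parent*. Thus every face has exactly one parent, and every vertex has exactly one marked dart. At a vertex of degree $\nu$ with marked dart $d_0$, we put $d_j=s^jd_0$, and define $g(d_j)=j$ for $0\le j<\nu$.

**Scaffolds.** Take any $\ell\ge2$ such that $h+1$ and $g+1$ are everywhere less than $\ell^J$. Replace each dart $d$ by a *block*, a square grid of *cells* $(x,y)_d$ with $1\le x,y\le\ell$. The grid edges are directed toward increasing $x$ or $y$ and labelled $X$ or $Y$. The blocks are joined by *seams*, made of edges labelled $s$ and $f$:

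$$
(1,t)_d\xrightarrow{\ s\ }(t,1)_{sd},\qquad (t,\ell)_d\xrightarrow{\ f\ }(\ell,t)_{fd},\qquad 1\le t\le \ell. \tag{1}
$$

Each face of $Q$ has become a $2\ell\times2\ell$ grid. Each vertex has become a hole, bounded by the $s$-cycle through the *origin cells* $(1,1)_{d_j}$. Across this hole we draw a directed *chord* from $(1,1)_{d_j}$ to $(1,1)_{d_{-j}}$ for each $1\le j<\nu/2$.

The resulting planar map is the *scaffold*. Its faces are of five kinds:

- unit squares of the blocks;
- squares between consecutive edges of a seam;
- *central squares*, through the four cells $(\ell,\ell)$ of a face of $Q$;
- *mid-edge squares*, through $(1,\ell)_d$, $(\ell,1)_{sd}$, $(1,\ell)_{\bar d}$ and $(\ell,1)_{fd}$;
- faces of degree at most four inside the holes.

We distinguish one edge of each face. In the order listed, it is the lower $X$-edge, the seam edge with smaller $t$, the edge leaving the parent, the $s$-edge leaving the down dart, and the first $s$-edge of the face counted from $d_0$.

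Write the four numbers $h(d)$, $h(d)+1$, $g(d)$, $g(d)+1$ in base $\ell$ with $J$ digits each, representing the digit values by $1,\dots,\ell$. The *state* of the cell $(x,y)_d$ consists of:

- flags saying which of $x=1$, $x=\ell$, $y=1$, $y=\ell$ hold;
- the sign of $x-y$, and the signs of $x-t$ and $y-t$ for each of the $4J$ digits $t$, all in $\{-,0,+\}$;
- the *type* of $d$, namely whether it is up or down, its mark if any, and the places where the carries stop when 1 is added to $h(d)$ and $g(d)$;
- one freely chosen bit. If this bit is 1, the cell is called *heavy*.

The number of possible states depends only on $J$.

**Reference graphs.** We now turn the scaffold into a plain graph. Replace each edge by a path of length $m$, and call the result the *skeleton*. Fill each face of scaffold degree $j$ with a *pyramid*, made of four equilateral pieces of triangular lattice of side $jm/4$ with a common apex. Their bases form the boundary of the face, starting at the tail of its distinguished edge. This gives a simple triangulation of the sphere.

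The labels are recorded by pendant paths. Each inner vertex of a skeleton path gets one pendant path, whose length encodes the edge label and the position of the vertex modulo 3. Each cell gets two pendant paths of different lengths, and the shorter length encodes its state.

To fix the longer length, we say that a cell *owns* itself, the inner vertices of its outgoing edges, the interiors of the faces whose distinguished edges leave it, and all paths pendant from these vertices. At a cell other than an origin, the two lengths add up to a constant depending only on $J$, plus one if the cell is heavy. At an origin, we choose a bounded total length so that the block owns

$$
v(\ell)+\#\{\text{heavy cells of the block}\},\qquad v(\ell)=\kappa\ell^2+O(\ell), \tag{2}
$$

vertices, with $v(\ell)$ the same for all blocks of side $\ell$. This choice is local. Apart from their heavy cells, such blocks differ only in owning a central square, a mid-edge square, a chord or a hole face, and all of this is visible near the origin. The constant $\kappa$ is the number of vertices owned by an interior cell that is not heavy. It equals $2m^2+O(m)$, with an implied constant depending only on $J$.

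The graphs so obtained, for all choices of $Q$, the sink, $\ell$ and the heavy cells, are the reference graphs. Their degrees are at most 17.

The construction can be undone locally. The pendant vertices are those in no triangle. The vertices carrying pendant paths induce the skeleton, and the lengths give its labels, directions and states. The remaining vertices form the pyramid interiors, whose coordinates are found by passing from triangle to adjacent triangle, starting at the distinguished edge.

Hence there is a constant $r\ge m$ such that the ball of radius $r$ around a vertex determines its owner and its place among the vertices with that owner. For a cell, this ball also determines its state and its scaffold edges. Since rooted maps have no automorphisms, reference graphs have none either, and different data give nonisomorphic graphs.

**The Hamiltonian.** Put $R=100r$. A vertex of an arbitrary graph is *good* if its rooted ball of radius $R$ occurs in some reference graph, and *bad* otherwise. Only finitely many balls occur. We decode each good vertex from its ball of radius $r$, so that cells and their states are defined in every graph.

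Let $n_c$, $n_d$, $n_o$ and $n_+$ count all cells, the diagonal cells ($x=y$), the origin cells and the heavy cells. Define

$$
K=4\sum_{i\ \mathrm{bad}}(1+k_i)+2\,\#\{\text{source origins}\}+\#\{\text{sink origins}\}. \tag{3}
$$

Each of these five statistics is a sum over vertices of a fixed function of the ball of radius $R$. Our Hamiltonian is

$$
H=\lambda K+u\,(n_c-2Ln_d+L^2n_o)+\tfrac14\, n_o\log 12-n_+\log p-(n_c-n_+)\log(1-p). \tag{4}
$$

It is finite on every graph. The second term selects blocks of side $L$, and the third balances the entropy of quadrangulations. The heavy cells remove divisibility conditions on $N$. For $0<a<1/4$, we choose

$$
L=\lceil N^a\rceil,\qquad p=L^4/N,\qquad u\ge L^{-2},\qquad \lambda=C_0(\log N+uL^2). \tag{5}
$$

**Theorem.** *Let $0<a<1/4$, $J>1/a$ and $\delta>0$. Take $m$ sufficiently large, and then $C_0$ sufficiently large. For any sequence $u=u_N\geq L^{-2}$, the model (4)–(5) has the following properties as $N\to\infty$.*

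1. *With probability tending to one, all degrees are at most 17, and $|\bar k-6|<\delta$, $\mathrm v_k<\delta$, $\eta_{hex}>1-\delta$.*
2. *With probability tending to one, the largest component $\Gamma_N$ has $N-O(N^{4a})$ vertices and is a reference graph. In particular, removing its pendant paths leaves a triangulation of the sphere.*
3. *Give $\Gamma_N$ the uniform probability measure, and divide its graph distance by*

$$
b_N=2m\left(\frac{2}{9\kappa}\right)^{1/4}N^{1/4+a/2}. \tag{6}
$$

   *This space converges in law to the Brownian sphere in the Gromov–Hausdorff–Prokhorov topology. In particular, $\operatorname{diam}(\Gamma_N)/b_N$ converges in law to a positive finite random variable.*
4. *If $u\ge C_0\log N$, the whole graph is connected with probability tending to one.*

For $u=L^{-2}$, all five couplings in (4) are $O(\log N)$. For $u=C_0\log N$, they are $O(N^{2a}\log N)$, where $a$ may be arbitrarily small.

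## 3. Counting the configurations

From now on, $C$, $c$ and the implied constants depend only on $a$, $J$ and $m$. In particular, they do not depend on $u$ or $C_0$.

Call the union of the components with $K=0$ the *dust* of a graph, and the rest its *core*. The *weight* of an isomorphism class of graphs is $e^{-H}/|\mathrm{Aut}|$. Let $W(K)$ be the total weight of the cores with at most $N$ vertices and a given value $K\ge1$. Our first aim is the Peierls-type estimate

$$
W(K)\le\exp\big[-K\big(\lambda-C\log N-CuL^2\big)\big]. \tag{7}
$$

We obtain it by describing each core economically. The phrase "$O(K)$ data" will mean $O(K)$ integers bounded by $N^C$, which allow $N^{O(K)}$ possibilities.

### 3.1 Remarks on the local rules

Call a cell *regular* if all vertices within distance $R$ of it are good. Good vertices have bounded degree, and (3) charges bad vertices for their degrees. Therefore only $O(K)$ vertices lie within distance $2R$ of a bad vertex, and only $O(K)$ edges meet them. In particular, there are $O(K)$ irregular cells.

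Every other vertex has a regular owner. The vertices with regular owners, and the edges between them, are dictated by the decoded scaffold. Thus the scaffold and $O(K)$ data determine the graph.

Each edge label defines a partial injection on the cells. Around a regular cell, the scaffold agrees with a reference scaffold for at least ten steps. The following rules therefore hold there.

**(R1)** The edges labelled $X,Y,s,f$ are present as the flags require. The unit, seam, central and mid-edge squares close up. In particular, $X$ and $Y$ commute.

**(R2)** An $X$-edge preserves the type and the information that concerns $y$ alone. Each sign of $x-y$ or $x-t$ makes one of the transitions $(-,-)$, $(-,0)$, $(0,+)$, $(+,+)$. These signs are not $+$ at $x=1$, and not $-$ at $x=\ell$. The same holds with $X,x$ and $Y,y$ interchanged.

**(R3)** The digit signs in $x$ and in $y$ agree on the diagonal. Seam edges match the flags as in (1). The digits of each number and of its successor are related as the recorded carry prescribes. Digit by digit, we have

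$$
h(sd)=h(d),\qquad h(fd)=h(d)\pm1,\qquad g(sd)=g(d)+1\ \text{ if } sd \text{ is unmarked}, \tag{8}
$$

with the sign given by the type of $d$. Marked darts have $g=0$, and sources have $h=0$. All these conditions are local: each says that two digit positions coincide, that they are adjacent, or that one of them is at an end of its row.

**(R4)** Parents and sinks are down. Each central square contains exactly one parent.

**(R5)** Call origin cells $(d,e)$ a *pair* if $d=e$ is marked, or if a chord goes from $d$ to $e$. For each pair, one of the following holds:

- $sd=e$;
- $s^2d=e$, and $sd$ is unmarked and has no chord;
- $sd$ and $s^{-1}e$ are distinct and unmarked, and a chord goes from the first to the second.

Every chord arises from a pair in the third way. Marked cells have no chord, and no cell has two.

### 3.2 The blocks

The $X$-edges split the regular cells into paths and cycles, which we call *rows*. A row is *complete* if it runs from a flag $x=1$ to a flag $x=\ell$, *closed* if it is a cycle, and *broken* otherwise. A broken row ends next to an irregular cell, so there are $O(K)$ broken rows. By (R2), every row has at most one diagonal cell. A complete row has exactly one, and a closed row has none.

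By (R1), $Y$ carries a complete or closed row to a row of the same kind and length, unless the row has the flag $y=\ell$ or its image contains an irregular cell. The analogous statement holds for $Y^{-1}$. We call a maximal sequence of rows linked in this way a *stack*. A stack is *damaged* if an irregular cell stops it at either end. There are $O(K)$ damaged stacks.

In a stack of complete rows, (R1) and (R2) force the diagonal cell to move one place to the right at each step. It is first in a row with $y=1$, and last in a row with $y=\ell$. An undamaged stack of complete rows is therefore a square grid, which we again call a block.

In a stack of closed rows, the sign of $x-y$ is constant and nonzero. A row with $y=1$ requires the sign $+$, and a row with $y=\ell$ requires $-$. An undamaged stack of closed rows therefore cannot have two ends. It closes into a torus $\mathbb Z^2/\Lambda$, whose states are constant apart from the heavy bits. Such a torus accounts for an entire component with $K=0$.

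The cells of a core are thus divided into blocks and $O(K)$ *fragments*, namely irregular cells, broken rows and damaged stacks.

A block of side $\ell$ contributes $(\ell-L)^2$ to $n_c-2Ln_d+L^2n_o$. An irregular cell or a broken row contributes at least $-2L$, and a stack of closed rows contributes a positive amount. A stack of $j$ complete rows has width at least $j$, so it contributes at least $j^2-2Lj\ge-L^2$. Hence

$$
n_c-2Ln_d+L^2n_o\ \ge\ -CL^2K. \tag{9}
$$

We next check that the fragments and their attachments take only $O(K)$ data, apart from the heavy bits. By (R2), each fragment is described by its dimensions, one state and the boundedly many places where its signs and flags change. The edges at irregular cells can be listed one by one. So can the chords at fragments, since a fragment has at most one origin.

The remaining attachments are $Y$-edges and seam edges between regular cells. By (R1), such an edge determines the next one along the same side, by moving each endpoint one step. Continue this ladder as long as both moves stay within the grids of the two fragments or blocks involved. It can stop only at a corner of a fragment, at an $X$-edge outside these grids, or at a $Y$-edge outside these grids with the flag $x=1$ or $x=\ell$. There are $O(K)$ such places. A ladder that never stops covers a whole side of a fragment.

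The attachments therefore form $O(K)$ ladders, each specified by one edge and a length. It also follows that only $O(K)$ blocks are adjacent to fragments.

### 3.3 The map formed by the blocks

Suppose that the core has $b$ blocks. If one seam edge joins two blocks, (R1) and (R3) show that their whole sides are joined and have equal length. Thus $s$ and $f$ are partial injections on the blocks, each undefined at $O(K)$ blocks. Every block carries numbers $h$ and $g$, and these obey (8).

**Marks and chords.** The orbits of $s$ are cycles and $O(K)$ chains. A cycle contains a mark, since otherwise $g$ would increase all the way around it. Let the cycle have length $\nu$ and apply (R5) repeatedly, starting at a marked block $d_0$. For $1\le j<\nu/2$, the blocks $d_j$ and $d_{-j}$ are unmarked and joined by a chord. If $\nu$ is even, $d_{\nu/2}$ is unmarked and has no chord. So the cycle has exactly one mark, which determines its chords and its values of $g$.

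On a chain, the same argument shows that $d_j$ and $d_{-j}$ are unmarked as long as both belong to the chain. No other mark lies between $d_0$ and the nearer end, so a chain has at most two marks. Tracing (R5) backward, the chords on chains form ladders that begin at a mark or at an end of a chain. Consequently the marks, chords and values of $g$ on all chains take $O(K)$ data.

**Closing up.** Discard the $O(K)$ blocks $d$ for which the mid-edge square at $(1,\ell)_d$ has a corner in a fragment. On the remaining blocks, this square defines an involution $d\mapsto\bar d$ with

$$
s\bar d=fd,\qquad h(\bar d)=h(d)\pm1.
$$

Restrict $s$ to these blocks and close each resulting chain into a cycle. Call the permutation obtained $\tilde s$, and put $\tilde fd=\tilde s\bar d$. These permutations define an oriented map $\mathcal M$ whose darts are the remaining blocks. It may be disconnected and have any genus. The label $h$ is constant around its vertices, and $\ell$ is constant on its components. The surgery can be reversed with $O(K)$ data.

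Call a vertex of $\mathcal M$ *ordinary* if it is an original $s$-cycle whose mark is a parent. Only $O(K)$ vertices are not ordinary, and each has at most two marks. Call a face ordinary if $\tilde f=f$ on it. Such a face has four darts, of which two are down and one is a parent. Only $O(K)$ darts lie in other faces.

A vertex that minimizes $h$ in its component has no down dart, so it is not ordinary. It follows that $\mathcal M$ has $O(K)$ components.

**Reduction to down darts.** For a down dart $d$, let $\rho d$ and $\tau d$ be the next down darts around its vertex and its face. We claim that $\rho$, $\tau$ and the labels of the down darts determine $\mathcal M$ with all its labels. This is the injectivity part of the correspondence in [13], and we include a proof valid in any genus.

Every face has a down dart, and between $d$ and $\tau d$ there are exactly $h(\tau d)-h(d)+1$ up darts. This recovers all darts, their labels and $\tilde f$. It remains to recover the reversal, which we do by downward induction on the label, using

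$$
\tilde s^{-1}e=\overline{\tilde f^{-1}e}.
$$

Let $d$ be down with label $j$, and start from $e=\rho d$. If $\tilde f^{-1}e$ has label $j+1$, it is a down dart whose reversal is already known. We then replace $e$ by the up dart $\tilde s^{-1}e$ and repeat. Eventually $\tilde f^{-1}e$ has label $j-1$. At that point $\tilde s^{-1}e$ is down, so it equals $d$, and $\bar d=\tilde f^{-1}e$. This proves the claim.

The same induction shows that the faces containing $d$ and $\bar d$ have their down darts in a single orbit of the group generated by $\rho$ and $\tau$. This group therefore has at most as many orbits as $\mathcal M$ has components, that is, $O(K)$.

**Reduction to a forest.** Form a graph $T$ whose vertices are the cycles of $\rho$ and whose half-edges are the down darts, in their cyclic order. Join the two down darts of each ordinary face into an edge, directed out of the parent. Leave the other $O(K)$ half-edges loose. By the preceding paragraph, $T$ has $O(K)$ components.

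Each edge of $T$ uses one parent, so the number of edges is at most the number of vertices plus $O(K)$. We can therefore cut $O(K)$ edges to obtain a plane forest with $O(K)$ trees and at most $b/4$ edges.

The Catalan bound gives at most $4^{b/4+O(K)}$ such forests. The label changes by $-1$, $0$ or $1$ along each edge, so there are at most $3^{b/4}N^{O(K)}$ labellings. An orientation of a forest is determined by its outdegrees, as one sees by removing leaves, and all but $O(K)$ outdegrees equal one. The cut edges, the loose half-edges with their values of $\tau$, the remaining marks and the side lengths take $O(K)$ further data.

Altogether, there are at most

$$
12^{b/4}N^{CK} \tag{10}
$$

scaffolds of cores with $b$ blocks and the given $K$, if the heavy bits are ignored. Since $n_o\ge b$, the third term of (4) cancels the factor $12^{b/4}$. The factors $p^{n_+}(1-p)^{n_c-n_+}$ sum to one over the heavy bits, and passing from the scaffold to the graph costs $N^{O(K)}$. Using (9) and summing over $b\le N$ proves (7).

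### 3.4 The graphs without bad vertices

If $K\le3$, there are no bad vertices and hence no fragments. Every component is either a torus or consists of blocks. In the latter case, the blocks are the darts of a quadrangulation of a closed oriented surface. Each vertex has one mark and each face has one parent. There are twice as many edges as faces, so the Euler characteristic is

$$
\chi=\#\{\text{vertices}\}-\#\{\text{faces}\}=\#\{\text{sources}\}+\#\{\text{sinks}\}. \tag{11}
$$

A vertex of minimal label has no down dart, so its mark is a source. Thus the dust of any graph consists only of tori. Moreover, $\chi$ is even, so a component with blocks has $K\ge3$. Equality requires one source and one sink, and then the surface is a sphere.

On this sphere, $h$ vanishes at the source and changes by one along each edge, and every other vertex has a lower neighbor. Hence $h$ is the distance from the source. The parents orient the tree of section 2 with one outgoing edge at each of its vertices except that of the sink, so they orient it toward the sink. The chords and $g$ are fixed by section 3.3.

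We conclude that no core has $K=1$ or $K=2$, and that the cores with $K=3$ are exactly the reference graphs.

## 4. Analysis of the partition function

Let $w_M$ be the total weight of the cores on $M$ vertices, with $w_0=1$. Let $\pi_t$ be the total weight of the dust graphs on $t$ vertices, normalized so that $\sum_{t\ge0}\pi_t=1$. Since $H$ is additive over components, $Z/N!$ is proportional to

$$
\mathcal Z=\sum_{t=0}^N\pi_t\,w_{N-t}. \tag{12}
$$

Probabilities are obtained by restricting this sum and dividing by $\mathcal Z$.

We first estimate the dust, which also justifies the normalization. The lattice $\mathbb Z^2$ has $\sum_{i|j}j/i$ sublattices of index $j$, and each quotient has $j$ translations. After summing over the heavy bits, the tori with $j$ cells therefore have total weight at most $e^{-uj}\sum_{i|j}1/i$. Each has at most $(\kappa+1)j$ vertices. The weight of all disjoint unions is the exponential of the weight of the connected graphs. With $c=1/(2\kappa+2)$, this gives

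$$
\sum_t\pi_te^{cut}\le\exp\Big(\sum_{i,l\ge1}\frac{e^{-uil/2}}{i}\Big)\le \exp\Big(\sum_{i\ge1}\frac{2}{ui^2}\Big)\le e^{4/u}. \tag{13}
$$

Since $1/u\le uL^4$ and $L^4=o(N)$, Markov's inequality gives a constant $C_1$ such that, for large $N$,

$$
\sum_{t>C_1L^4}\pi_t\le e^{-uL^4}\le e^{-L^2},\qquad \pi_N\le e^{-cuN/2}. \tag{14}
$$

For $u\ge1$, we also have

$$
1-\pi_0\le\sum_{j\ge1}je^{-uj}\le Ce^{-u}. \tag{15}
$$

We turn to the cores with $K=3$. Let $A_{n,\ell}$ count the rooted quadrangulations with $n$ faces for which $h+1$ and all vertex degrees are less than $\ell^J$. By section 3.4 and (2), these cores contribute to $w_M$ exactly

$$
w_M^*=e^{-3\lambda}\sum_{n,\ell}2n\,\frac{A_{n,\ell}}{12^{n}}\,e^{-4un(\ell-L)^2}\;\mathbb P\big[\mathrm{Bin}(4n\ell^2,p)=M-4nv(\ell)\big]. \tag{16}
$$

The number of all rooted quadrangulations with $n$ faces is [17]

$$
A_n=\frac{2\cdot3^n(2n)!}{n!\,(n+2)!}\asymp12^nn^{-5/2}. \tag{17}
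$$

Because $L^J>N$, we have $A_{n,L}=A_n$ for every $n$ that contributes when $M\le N$.

Equations (16) and (17) give $w_M^*\le N^Ce^{-3\lambda}$ for $M\le N$. For a lower bound when $N/2\le M\le N$, keep the single term

$$
\ell=L,\qquad n=\left\lfloor \frac{M}{4v(L)+4pL^2}\right\rfloor .
$$

The binomial variable has variance of order $Np=L^4$, and the required value lies within $O(L^2)$ of its mean. By the local limit theorem for the binomial distribution, this value has probability at least a constant times $L^{-2}$. Thus $w_M^*\ge N^{-C}e^{-3\lambda}$ throughout this range. Together with (14), this gives

$$
\mathcal Z\ge N^{-C}e^{-3\lambda}. \tag{18}
$$

We can now exclude the unwanted configurations one class at a time.

- By (7), the event $K\ge4$ has probability at most $\exp[-\lambda+C(\log N+uL^2)]$. This tends to zero when $C_0$ is large.
- By (14), the core is empty with probability at most $N^Ce^{3\lambda-cuN/2}$. This tends to zero, since $\lambda$ and $\log N$ are both $o(uN)$.
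- By (14), the probability of $K=3$ with more than $C_1L^4$ dust vertices is at most $N^Ce^{-L^2}$.
- In the remaining case, $M\ge N/2$, so $n\ell^2$ is at least a constant times $N$. For $\ell\ne L$, we have $|\ell-L|\ge\ell/(2L)$. The terms of (16) with $\ell\ne L$ thus have total probability at most $N^Ce^{-N/(CL^4)}$, which tends to zero since $a<1/4$.
- The binomial variables in (16) have mean at most $L^4$. By the Chernoff bound, a core with $K=3$ and more than $3L^4$ heavy cells has probability at most $N^Ce^{-L^4}$.

With probability tending to one, the core is therefore a single reference graph with $N-O(L^4)$ vertices and $O(L^4)$ heavy cells, and

$$
\ell=L,\qquad n=\frac{N-O(L^4)}{4v(L)}=(1+o(1))\,\frac{N}{4\kappa L^2}. \tag{19}
$$

This proves part 2 of the theorem. Conditionally on this event and on $n$, the underlying quadrangulation is exactly uniform, since all quadrangulations contribute equally to (16).

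By (15) and (18), the probability of $K=3$ with nonempty dust is at most $N^Ce^{-u}$ when $u\ge1$. This proves part 4.

Finally, a pyramid vertex at distance at least three from the apex and the base is the center of a hexagon. Such vertices account for $2m^2-O(m)$ of the $\kappa=2m^2+O(m)$ vertices owned by an interior cell. Hence $1-\eta_{hex}\le O(1/m)+o(1)$, with an implied constant depending only on $J$. All degrees are at most 17 because there are no bad vertices, so a bound of the same form holds for $|\bar k-6|$ and $\mathrm v_k$. Taking $m$ large proves part 1.

## 5. The large-scale geometry

We use two known facts about a uniform rooted quadrangulation $Q$ with $n$ faces and graph distance $d_Q$.

First, its vertex set, with the distance $(9/(8n))^{1/4}d_Q$ and the uniform probability measure, converges in law to the Brownian sphere in the Gromov–Hausdorff–Prokhorov topology. The metric convergence is proved in [2, 3]; see [18] for the version with measures.

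Second, its maximal degree $\Delta$ is $O(\log n)$ with probability tending to one. Indeed, Tutte's bijection identifies the vertex degrees of $Q$ with the vertex and face degrees of a uniform rooted planar map with $n$ edges. The logarithmic bound for the vertex degrees of that map is proved in [19], and duality gives it for the faces.

Let $\Gamma$ be a reference graph built on $Q$ with $\ell=L$. For each vertex $v$ of $Q$, let $z_v$ be the origin cell of its marked dart. We claim that

$$
m(2L-1)\,d_Q(v,w)\ \le\ d_\Gamma(z_v,z_w)\ \le\ m(2L-1+\Delta)\,d_Q(v,w)+m\Delta. \tag{20}
$$

For the upper bound, follow a geodesic of $Q$. Each of its edges takes $2L-1$ scaffold steps along the side of a grid, and each passage around a hole takes at most $\Delta$ steps.

For the lower bound, we build a function on $\Gamma$ that changes by at most one along each edge. Give the origin cells around each vertex $w$ the value $m(2L-1)d_Q(v,w)$, and interpolate bilinearly over each $2L\times2L$ grid. The function changes by at most $m$ along each grid edge. It takes equal values at the two ends of every $s$-edge and every chord.

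Extend it linearly along the skeleton paths, and by constants on the hole faces and pendant paths. Every other face has four corners, whose values lie in an interval of length at most $2m$. Give the apex of its pyramid the midpoint of this interval, and extend affinely over the four triangles of side $m$. Each lattice edge is parallel to a side of its triangle, so the function changes by at most one along it. Comparing the values at $z_v$ and $z_w$ proves (20).

Now define a map $\Phi$ from $\Gamma$ to the vertices of $Q$. It sends everything owned by the four blocks of a face to the origin of that face's parent. Each vertex $i$ of $\Gamma$ lies within distance $C(L+\Delta)$ of $z_{\Phi(i)}$. Therefore (20) gives

$$
\left|\frac{d_\Gamma(i,j)}{2mL}-d_Q\big(\Phi(i),\Phi(j)\big)\right|\le C+\frac{C\Delta}{L}\,\operatorname{diam}Q. \tag{21}
$$

After division by $n^{1/4}$, the right side tends to zero in probability, since $\Delta/L\to0$ and $n^{-1/4}\operatorname{diam}Q$ is tight.

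The image of $\Phi$ misses only the vertices of the source and the sink, each of which lies within distance two of the image. Every other vertex of $Q$ receives $4v(L)$ vertices, plus one for each heavy cell in the corresponding face. There are $o(N)$ heavy cells, so $\Phi$ sends the uniform measure to a measure within $o(1)$ of uniform in total variation.

It follows that the Gromov–Hausdorff–Prokhorov distance between $\Gamma_N/(2mLn^{1/4})$ and $Q/n^{1/4}$ tends to zero in probability. By (19), $2mL(8n/9)^{1/4}=(1+o(1))\,b_N$. This proves part 3 and completes the proof of the theorem.

## 6. Comments on the size of the couplings

One may ask whether the couplings could be kept independent of $N$. The obstruction is the entropy of order $N\log N$ carried by sparse graphs, which is familiar from [5, 7, 11]. We give a version of this argument that applies to our setting.

Let $H=H_0+U$, where $H_0$ is an arbitrary function of the degree sequence and

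$$
|U(G)|\le\varepsilon_N\log N\sum_i(1+k_i^2),\qquad \varepsilon_N\to0. \tag{22}
$$

We claim that, for all fixed $A,\delta>0$,

$$
\mathbb P\Big[\sum_ik_i^2\le AN\ \text{ and at least }\delta N\text{ vertices lie on triangles or squares}\Big]\to0. \tag{23}
$$

Condition on a degree sequence for which this event is possible. It has $E\ge\delta N$ edges. Any vertex set $S$ has at most $\sqrt{AN|S|}$ neighbors, by the Cauchy–Schwarz inequality, and at most $AN/B^2$ vertices have degree above $B$. For a large constant $B$, fewer than $\delta N/2$ vertices therefore lie within distance two of a vertex of degree above $B$.

On the event in (23), a greedy selection then gives $j=\lfloor\gamma N\rfloor$ disjoint triangles or squares whose vertices have degree at most $B$. Here $\gamma>0$ depends only on $A$ and $\delta$, and we take it small enough that $4j\le E/2$. In a uniform pairing of the half-edges, the expected number of such families is at most

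$$
\frac1{j!}\left[\Big(\frac{NB^2}{E}\Big)^3+\Big(\frac{NB^2}{E}\Big)^4\right]^j\le e^{-\gamma N\log N+O(N)}. \tag{24}
$$

When $E\to\infty$ and $\sum_i k_i^2=O(E)$, the pairing is simple with probability bounded away from zero [20]. So (24) also bounds the probability for a uniform simple graph with these degrees. Reweighting by $e^{-U}$ changes it by a factor of at most $e^{o(N\log N)}$, which proves (23).

Thus bounded degrees and a positive hexagon fraction are impossible when all couplings in (4) are $o(\log N)$. The same applies to any finite list of statistics bounded by a constant times $\sum_i(1+k_i^2)$. The order $\log N$ in the theorem is optimal in this sense.

The modified triangle and square terms of [4] satisfy (22) at any fixed coupling. In equilibrium with bounded mean degree and variance, the fraction of vertices in their hexagons and cubes therefore tends to zero. This asymptotic statement does not conflict with the simulations in [4], where the coupling 100 far exceeds $\log N$.

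## 7. Conclusions

We have shown that an exponential random graph model with five local statistics and no hard constraints can have two-dimensional Euclidean quantum gravity as its continuum limit. The model has the small-scale features sought in [4], with hexagon fraction arbitrarily close to one. Its giant component has spherical topology, and the diameter exponent can be set to any value between $1/4$ and $3/8$. All of this holds at the smallest possible order of the couplings.

The result has limits. The favored neighborhoods are designed for the purpose, and we have not obtained this continuum limit from a Hamiltonian that only involves paths of length two. At couplings of order $\log N$, we do not exclude a vanishing fraction of vertices in small tori, and our proof of full connectivity needs a small power of $N$. The analysis also concerns equilibrium only, and says nothing about the time a Monte Carlo evolution needs to reach it.

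The estimate (7) suggests what to look for in a simpler model. The local rules should bound the Euler characteristic from below, and each violation should release only $O(\log N)$ entropy. It would be interesting to find short Hamiltonians with these two properties, and to see what can replace the first in higher dimensions.
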